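\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{Tiling sets without spectra over every odd prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aten et al.\ proved that Fuglede's conjecture fails in $\Z_p^5$ for every odd prime $p$ by constructing spectral sets which do not tile. They asked whether the other implication, that tiling sets are spectral, might hold over prime fields in all dimensions. We show that it fails over every odd prime field, in a dimension which does not depend on the prime. There is a tiling set without a spectrum in $\Z_p^{22}$ for every odd prime $p$, and already in $\Z_p^7$ when $p\equiv 2 \bmod 3$. The constructions are explicit and the proofs use no computer calculation.
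\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the implication tiling $\to$ spectral in the vector spaces $\Z_p^d$, where $\Z_p$ is the field of prime order $p$. A set $E\subseteq\Z_p^d$ is a {\bf tiling set} if some family of its translates partitions $\Z_p^d$. It is a {\bf spectral set} if some family of characters restricts to an orthogonal basis of $L^2(E)$.

Fuglede \cite{Fu74} conjectured that the corresponding properties of subsets of $\mathbb{R}^d$ are equivalent. Tao \cite{T04} found a spectral set which does not tile, and Kolountzakis and Matolcsi \cite{KM06} found a tiling set which is not spectral. The dimension of the latter example was lowered in \cite{FR06} and \cite{FMM06}, and Zhang \cite{Z26} has recently disproved both implications in the plane. These examples come from finite groups, and those for the implication tiling $\to$ spectral use groups whose order has more than one prime factor.

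Over prime fields the conjecture is true in dimension two, by a theorem of Iosevich, Mayeli and Pakianathan \cite{IMP17}. Aten et al.\ \cite[Theorem 1.2]{A17} constructed spectral sets which do not tile in $\Z_p^5$ for all odd $p$, and in $\Z_p^4$ for $p\equiv3\bmod4$. Ferguson and Sothanaphan \cite{FS20} and Mattheus \cite{M19} removed the congruence condition. For the other implication, \cite[Theorem 1.1]{A17} shows that a tiling set is spectral if $d\le3$, or if its size is $p$ or $p^{d-1}$. That paper ends by asking whether tiling sets over prime fields are always spectral.

The closest earlier work is that of Fan and Kadir \cite{FK26}, who constructed a tiling set without a spectrum in $\Z_2^{13}$. We quote their result from Kadowaki \cite{K26}, who proved that there is no such set in $\Z_2^7$. We believe that \cite{FK26} also contains an example in $\Z_3^9$, which would be smaller than ours for $p=3$. We know of no earlier example for any prime $p\ge5$. Our result is the following.

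\begin{theorem}\label{theorem:main}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] If $p\equiv2\bmod3$, then $\Z_p^7$ contains a tiling set of size $p^5$ which is not spectral.
\item[(b)] For every odd prime $p$, the space $\Z_p^{22}$ contains a tiling set which is not spectral.
\end{itemize}
\end{theorem}

The set in (a) has size $p^{d-2}$, the largest size which the results of \cite{A17} allow for a counterexample. If $E$ is a tiling set without a spectrum, then so is $E\times\{0\}$ in any larger dimension, and the same holds for spectral sets which do not tile. Combining Theorem~\ref{theorem:main} with \cite[Theorem 1.2]{A17} for odd $p$, and using \cite{T04} and \cite{FK26} for $p=2$, we obtain:

\begin{corollary}
Both implications of Fuglede's conjecture fail in $\Z_p^d$ for every prime $p$ and every $d\ge22$. If $p$ is odd and $p\equiv2\bmod3$, both fail for every $d\ge7$.
\end{corollary}

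We follow Kolountzakis and Matolcsi \cite{KM06} in stacking tiling partners of one set $T$ in parallel layers. A spectrum of the stack then yields a set $B$ whose differences obey restrictions from all the layers. Their obstruction to $B$ comes from a spectral set which does not tile. Ours comes from rigidity: we take $T$ to be the image of a well chosen list of functions, and use the identities among those functions to force structure on $B$. In (a) the functions are linear and cubic forms, and $B$ is forced to be an affine subspace. In (b) they include base-$K$ digits with $K$ near $\sqrt p$, and a section of $B$ is forced to be a product of four sets.

Sections~\ref{sect:fourier} and \ref{sect:tilings} set up notation and the general constructions. Sections~\ref{sect:seven} and \ref{sect:general} prove the two parts of Theorem~\ref{theorem:main}. Section~\ref{sect:open} lists the dimensions which remain undecided.

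\section{Fourier transform and spectral sets}\label{sect:fourier}

Let $G$ be a finite vector space over $\Z_p$, and write $\langle\xi,v\rangle$ for the pairing of $\xi\in G^*$ with $v\in G$. Put $\chi(u)=e^{2\pi iu/p}$. For $A\subseteq G$ we use the unnormalized transform
$$
\widehat A(\xi)=\sum_{a\in A}\chi(\langle\xi,a\rangle).
$$
A {\bf spectrum} of $E\subseteq G$ is a set $\Lambda\subseteq G^*$ with $|\Lambda|=|E|$ and $\widehat E(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. A set is spectral exactly when it has a spectrum. Two sets $T,A\subseteq G$ are {\bf tiling partners} if every element of $G$ is uniquely a sum of an element of $T$ and an element of $A$.

The minimal polynomial of $\chi(1)$ is $1+X+\dots+X^{p-1}$, which gives the following standard fact.

\begin{lemma}\label{lemma:roots}
A sum $\chi(u_1)+\dots+\chi(u_N)$ vanishes if and only if every element of $\Z_p$ occurs equally often among $u_1,\dots,u_N$. In particular it can vanish only if $p$ divides $N$.
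\end{lemma}

\section{Tilings from spaces of functions}\label{sect:tilings}

Let $\Omega$ be a set of $p^k$ points. Let $\F$ be an $n$-dimensional space of functions $\Omega\to\Z_p$, where functions differing by a constant are identified. Put $G=\F^*$, so that $G^*=\F$. Fix $\omega_0\in\Omega$. Each $\omega\in\Omega$ determines the point $f\mapsto f(\omega)-f(\omega_0)$ of $G$, and we let $T\subseteq G$ be the set of these points.

\begin{definition}
A {\bf frame} is a tuple $(z_1,\dots,z_k)$ of elements of $\F$ which defines a bijection $\Omega\to\Z_p^k$.
\end{definition}

Our spaces will always contain a frame, so $|T|=p^k$. The span $W$ of a frame has dimension $k$. Its annihilator $W^\perp\subseteq G$ is a tiling partner of $T$, because $T$ meets each coset of $W^\perp$ once.

\subsection{Layers}

Choose a tiling partner $A_t$ of $T$ for each $t\in\Z_p^r$, with repetitions allowed, and put
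\begin{equation}\label{eq:stack}
E=\bigcup_{t\in\Z_p^r}A_t\times\{t\}\subseteq G\times\Z_p^r\cong\Z_p^{n+r},\qquad
\Phi(\xi)=\sum_{t\in\Z_p^r}\widehat{A_t}(\xi).
\end{equation}
We call a nonzero $\xi\in\F$ {\bf forbidden} if $\Phi(\xi)\ne0$. By Lemma~\ref{lemma:roots}, nonzero multiples of forbidden elements are forbidden. The next lemma is a form of the argument in \cite{KM06} and \cite{FMM06}.

\begin{lemma}\label{lemma:layers}
The set $E$ tiles. If $E$ is spectral, there is a set $B\subseteq\F$ with $|B|\ge p^{n-k}$ such that no difference of two elements of $B$ is forbidden. Such a set $B$ meets each coset of $W$ exactly once, whenever $W$ is a $k$-dimensional subspace all of whose nonzero elements are forbidden.
\end{lemma}

\begin{proof}
The set $T\times\{0\}$ is a tiling partner of $E$. A spectrum $\Lambda\subseteq\F\times\Z_p^r$ of $E$ has $p^{n-k+r}$ elements, so some fibre $B=\{\xi:(\xi,\eta)\in\Lambda\}$ has at least $p^{n-k}$. For distinct $b,b'\in B$ we have $\Phi(b-b')=\widehat E(b-b',0)=0$. Finally, $W$ has $p^{n-k}$ cosets and each contains at most one element of $B$.
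\end{proof}

\subsection{Switching}

This subsection is needed only for Theorem~\ref{theorem:main}(b), and in it $k=3$. We modify a subspace partner of $T$ by translating part of it. This is a classical device in the factorization of abelian groups; see \cite{Sz85}.

\begin{definition}
A frame $(z_1,z_2,z_3)$ is {\bf rich} if, for each $i$, the space $\F$ contains a function of $z_i$ alone which is not affine in $z_i$. We write $\cL_i$ for the space of elements of $\F$ which are functions of the two coordinates other than $z_i$.
\end{definition}

For a rich frame, $\dim\cL_i\ge4$ and $z_i\notin\cL_i$.

\begin{lemma}\label{lemma:switch}
Let $\cR$ be a list of rich frames and $\cP$ a list of further frames. Suppose that $m$ and $r$ are positive integers with
$$
mp(p-1)>3|\cR|,\qquad \max(m,3)\,|\cR|+m|\cP|\le p^r.
$$
Then the partners $A_t$, $t\in\Z_p^r$, can be chosen so that the following are forbidden:
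\begin{itemize}
\item[(1)] every nonzero element of the span of a frame in $\cR$ or $\cP$;
\item[(2)] every element of $z_i+\cL_i$, for each frame in $\cR$ and each $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a frame in $\cR$, with span $W$, and an index $i$. Put $U=W^\perp$ and $R=(\cL_i+\Z_pz_i)^\perp\subseteq U$. With $N=|U|=p^{n-3}$ we have $|R|\le N/p^2$. Choose $v\in G$ which annihilates $\cL_i$ and has $\langle z_i,v\rangle=1$.

On $\Omega$, the value of $z_i$ can be changed arbitrarily without changing the value of any function in $\cL_i$. Hence $T+R$ consists of the points of $G$ which agree on $\cL_i$ with some point of $T$. It follows that $T+R+v=T+R$, and so
$$
A=(U\setminus R)\cup(R+v)
$$
is a tiling partner of $T$. We say that both $U$ and $A$ are based on the given frame.

Take these $3|\cR|$ switched partners as layers. Fill the remaining layers with annihilators of listed frames, so that at least $m$ layers are based on each listed frame. The second inequality makes this possible.

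For $\xi\ne0$ put $e_A(\xi)=|\{a\in A:\langle\xi,a\rangle=0\}|-|A|/p$. By Lemma~\ref{lemma:roots}, $\xi$ is forbidden if $\sum_te_{A_t}(\xi)\ne0$. For $U=W^\perp$ we have $e_U(\xi)=(1-1/p)N$ if $\xi\in W$, and $e_U(\xi)=0$ otherwise. For the switched set,
$$
e_A(\xi)=\begin{cases}e_U(\xi)-|R|&\text{if }\xi\in\lambda z_i+\cL_i\text{ for some }\lambda\ne0,\\ e_U(\xi)&\text{otherwise.}\end{cases}
$$
If $\xi$ is as in (1), the sum over all layers is at least $m(1-1/p)N-3|\cR|N/p^2>0$. If $\xi$ is as in (2) but not as in (1), no term is positive and at least one is negative.
\end{proof}

\begin{corollary}\label{corollary:step}
Choose the layers as in Lemma~\ref{lemma:switch}, and let $B$ be as in Lemma~\ref{lemma:layers}. Let $z$ be a coordinate of a frame in $\cR$, and let $h\in\F$ be a function of $z$. Then for each $b\in B$ there is a unique $\tau\in\Z_p$ with $b+h+\tau z\in B$. The map $b\mapsto b+h+\tau z$ is a permutation of $B$.
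\end{corollary}

\begin{proof}
Say $z=z_1$. There is a unique $\xi\in\spn(z_1,z_2,z_3)$ with $b+h+\xi\in B$. If the coefficient of $z_i$ in $\xi$ were nonzero for $i=2$ or $3$, then $h+\xi$ would be forbidden by (2). So $\xi=\tau z$. Two elements of $B$ with the same image differ by a multiple of $z$, and are therefore equal by (1).
\end{proof}

\section{Cubic forms and proof of Theorem~\ref{theorem:main}(a)}\label{sect:seven}

In this section $p\ge5$ and $p\equiv2\bmod3$, so cubing is a bijection of $\Z_p$. Let $\Omega=\Z_p^2$, with coordinates $x,y$, and let $\omega_0=(0,0)$. Take
$$
\F=\spn(x,y)\oplus\mathcal C,\qquad \mathcal C=\spn(x^3,x^2y,xy^2,y^3).
$$
Thus $k=2$, $n=6$ and $T=\{(x,y,x^3,x^2y,xy^2,y^3):x,y\in\Z_p\}$.

\subsection{The tiling set}

For $t\in\Z_p$ put $\ell_t=y+tx$. For each $t$ fix a list $(\varphi_{t,u})_{u\in\Z_p}$ of elements of $\F$ which contains
\begin{itemize}
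\item $x(\ell_t^2-\nu)$ once for each of the $\frac{p-1}2$ nonsquares $\nu$;
\item $x^3$ and $\ell_{t+1}^3$ once each;
\item $x$ in the remaining $\frac{p-3}2\ge1$ places.
\end{itemize}
On a line $\ell_t=c$, parametrized by $x$, these functions become $(c^2-\nu)x$, $x^3$, $(c+x)^3$ and $x$. So each $\varphi_{t,u}$ maps each such line bijectively onto $\Z_p$. Define
$$
A_{t,u}=\{v\in G:\ \langle\ell_t,v\rangle=0,\ \langle\ell_t^3,v\rangle=u,\ \langle\varphi_{t,u},v\rangle=0\},\qquad A_t=\bigcup_{u\in\Z_p}A_{t,u}.
$$
Each $A_{t,u}$ is an affine subspace with $p^3$ points.

The set $A_t$ is a tiling partner of $T$. Indeed, suppose we subtract from $v\in G$ the point of $T$ given by $\omega\in\Omega$. The result lies in $A_{t,u}$ if and only if
$$
\ell_t(\omega)=\langle\ell_t,v\rangle,\qquad u=\langle\ell_t^3,v\rangle-\ell_t(\omega)^3,\qquad \varphi_{t,u}(\omega)=\langle\varphi_{t,u},v\rangle.
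$$
The first equation determines a line, the second determines $u$, and the third determines a unique $\omega$ on that line. So \eqref{eq:stack} with $r=1$ defines a tiling set $E\subseteq\Z_p^7$ of size $p^5$.

\begin{lemma}\label{lemma:forbidden}
For all $t,\delta\in\Z_p$ and all nonsquares $\nu$, the following are forbidden:
\begin{itemize}
\item[(1)] the nonzero linear forms;
\item[(2)] $x^3$ and $x(\ell_t^2-\nu)+\delta\ell_t$;
\item[(3)] $\ell_t^3+L$, where $L$ is zero or a linear form which is not a multiple of $\ell_t$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\widehat{A_{t,u}}(\xi)=0$ unless $\xi=\alpha\ell_t+\gamma\ell_t^3+\lambda\varphi_{t,u}$ for some scalars $\alpha,\gamma,\lambda$. In that case $\widehat{A_{t,u}}(\xi)=p^3\chi(\gamma u)$, and we say that $(t,u)$ contributes to $\xi$. The cubic part of $\xi$ is then of one of three kinds:
\begin{itemize}
\item[(i)] $\gamma\ell_t^3$, when $\lambda=0$ or $\varphi_{t,u}=x$;
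\item[(ii)] $\ell_t^2(\gamma\ell_t+\lambda x)$ with $\lambda\ne0$, which has a double but not a triple factor;
\item[(iii)] $\gamma\ell_t^3+\lambda x^3$ or $\gamma\ell_t^3+\lambda\ell_{t+1}^3$ with $\lambda\ne0$, which has no repeated factor unless $\gamma=0$.
\end{itemize}

A linear form receives contributions only of kind (i), and $x^3$ only of kind (iii). An element with cubic part $x\ell_t^2$ receives them only of kind (ii), with the same $t$. In all these cases $\gamma=0$. Each element listed in (1) and (2) receives at least one contribution, so $\Phi$ is positive there.

Now let $\xi=\ell_t^3+L$ be as in (3). The contributions of kind (i) come from all $p$ pairs $(t,u)$ if $L=0$. Otherwise they come from exactly the $\frac{p-3}2$ pairs with $\varphi_{t,u}=x$. The only other possible contribution is from the single pair $(t-1,u)$ with $\varphi_{t-1,u}=\ell_t^3$, and it does occur if $L=0$. The total number of contributions is therefore $p+1$, $\frac{p-3}2$ or $\frac{p-1}2$. None of these is divisible by $p$, so $\Phi(\xi)\ne0$ by Lemma~\ref{lemma:roots}.
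\end{proof}

\subsection{There is no spectrum}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(a)]
Suppose that $E$ is spectral, and take $B$ from Lemma~\ref{lemma:layers}. After a translation we may assume $0\in B$. By Lemma~\ref{lemma:forbidden}(1),
$$
B=\{C+\psi(C):C\in\mathcal C\}
$$
for a map $\psi:\mathcal C\to\spn(x,y)$ with $\psi(0)=0$.

We first show that $\psi$ is linear. By Lemma~\ref{lemma:forbidden}(3), the difference $\Delta_t(C)=\psi(C+\ell_t^3)-\psi(C)$ is a multiple of $\ell_t$. For $t'\ne t$, the element
$$
\Delta_t(C+\ell_{t'}^3)-\Delta_t(C)=\Delta_{t'}(C+\ell_t^3)-\Delta_{t'}(C)
$$
is a multiple of both $\ell_t$ and $\ell_{t'}$, so it is zero. Any four of the cubes $\ell_{t'}^3$ span $\mathcal C$, by the Vandermonde determinant, and there are $p-1\ge4$ values $t'\ne t$. Hence each $\Delta_t$ is constant. Since the $\ell_t^3$ generate the group $\mathcal C$, the map $\psi$ is additive, and so linear.

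Expanding $\ell_t^3$ in powers of $t$ gives $\psi(\ell_t^3)=Q(t)y+\widetilde Q(t)x$, with polynomials $Q,\widetilde Q$ of degree at most $3$. As $\psi(\ell_t^3)$ is a multiple of $\ell_t$, we have $\widetilde Q(t)=tQ(t)$ for all $t\in\Z_p$. Both sides have degree at most $4<p$, so this is an identity of polynomials. Thus $\deg Q\le2$, and $\psi(\ell_t^3)=Q(t)\ell_t$ holds with $t$ an indeterminate. Let $q$ be the coefficient of $t^2$ in $Q$. Taking the coefficient of $t^3$ in this identity, and differentiating it, we obtain
$$
\psi(x^3)=qx,\qquad 3\psi(x\ell_t^2)=Q(t)x+Q'(t)\ell_t.
$$
So for each $t\in\Z_p$ the set $B$ contains
$$
x^3+qx,\qquad \ell_t^3+Q(t)\ell_t,\qquad x\bigl(\ell_t^2+\tfrac13Q(t)\bigr)+\tfrac13Q'(t)\ell_t.
$$

None of these is forbidden, because $0\in B$. By Lemma~\ref{lemma:forbidden}, the first gives $q\ne0$, the second gives $Q(t)\ne0$, and the third shows that $-Q(t)/3$ is a square. Hence $-Q/3$ is a polynomial of degree exactly two whose values are all nonzero squares. But such a polynomial takes $\frac{p+1}2$ distinct values, and there are only $\frac{p-1}2$ nonzero squares. This contradiction completes the proof.
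\end{proof}

\section{Digits and proof of Theorem~\ref{theorem:main}(b)}\label{sect:general}

Part (a) covers $p=5$, so in this section $p=3$ or $p\ge7$. The contradiction will come from the next lemma, which is an equality case of an inequality of Loomis--Whitney type \cite{LW49}. Let $e_1,\dots,e_4$ be the standard basis of $\Z_p^4$.

\begin{lemma}\label{lemma:product}
Let $0\in S\subseteq\Z_p^4$ and $|S|\le p^2$. Suppose that for every $t\in S$ and every $(i,j)\in\{(1,3),(2,4),(1,4),(2,3)\}$, the plane $t+\spn(e_i,e_j)$ contains at least $p$ points of $S$. Then $S=\spn(e_1,e_2)$ or $S=\spn(e_3,e_4)$.
\end{lemma}

\begin{proof}
Write $S_i$ and $S_{ij}$ for the coordinate projections of $S$. The fibres of $S$ over $S_{13}$ and over $S_{24}$ have at least $p$ points each. So $|S_{13}|,|S_{24}|\le p$. A fibre over $S_{24}$ projects injectively into $S_{13}$, so $|S_{13}|=p$ and $|S|\ge p^2$. Hence $S=S_{13}\times S_{24}$, with both factors of size $p$.

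In the same way $S=S_{14}\times S_{23}$, with both factors of size $p$. Projecting each decomposition onto the factors of the other gives $S_{ij}=S_i\times S_j$ for all four pairs. Thus $S=S_1\times S_2\times S_3\times S_4$, and $|S_i||S_j|=p$ for all four pairs. As $p$ is prime, the sizes $|S_1|,\dots,|S_4|$ are $p,p,1,1$ or $1,1,p,p$.
\end{proof}

\subsection{Exchanging digits}

Let $K$ be the integer nearest to $\sqrt p$. Then $2\le K<p$ and $K^2-K<p<K^2+K$. Put
$$
D=\{(i,j)\in\Z^2:\ 0\le i<K,\ j\ge0,\ i+Kj<p\}.
$$
The map $(i,j)\mapsto i+Kj$ is a bijection $D\to\Z_p$, and we call $i$ the {\bf low digit} of $i+Kj$. The low digit is not an affine function on $\Z_p$, since its values at $0,1,K$ are $0,1,0$.

Let $u_1,\dots,u_4$ be the coordinates on $D\times D$. Let $\sigma$ exchange $u_2$ and $u_3$ when the result lies in $D\times D$, and fix the point otherwise. Define $\sigma'$ in the same way using $u_2$ and $u_4$. Both maps are involutions of $D\times D$, and
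$$
\sigma(u)=(u_1,\ u_3+f,\ u_2-f,\ u_4),\qquad \sigma'(u)=(u_1,\ u_4+f',\ u_3,\ u_2-f').
$$
Here $f=0$ where the first exchange is possible and $f=u_2-u_3$ elsewhere. Likewise $f'=0$ where the second is possible and $f'=u_2-u_4$ elsewhere. Let $P$ be the set where both exchanges are possible, so that $f=f'=0$ on $P$.

From now on we read all these functions modulo $p$. We have three bijections $D\times D\to\Z_p^2$:
\begin{equation}\label{eq:systems}
\begin{aligned}
(x,y)&=\bigl(u_1+Ku_2,\ u_3+Ku_4\bigr),\\
(z,w)&=\bigl(u_1+K(u_3+f),\ (u_2-f)+Ku_4\bigr),\\
(z',w')&=\bigl(u_1+K(u_4+f'),\ u_3+K(u_2-f')\bigr).
\end{aligned}
\end{equation}
The low digit of $x$, $z$ and $z'$ is $u_1$, that of $y$ and $w'$ is $u_3$, and that of $w$ is $u_2-f$.

\begin{lemma}\label{lemma:half}
We have $p^2/2\le|P|<p^2$.
\end{lemma}

\begin{proof}
If $p>K^2$, then $P\supseteq\{0,\dots,K-1\}^4$ and $p\le K^2+K-1\le\frac54K^2$. So $2|P|\ge p^2$.

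If $p<K^2$, then $P$ contains the $K(K-1)^3$ points with $0\le u_1<K$ and $0\le u_2,u_3,u_4<K-1$. It also contains the three points in which one of $u_2,u_3,u_4$ equals $K-1$ and the other coordinates vanish. For $K\ge5$ we have $2K(K-1)^3\ge(K^2-1)^2\ge p^2$. For $K\le4$ the primes concerned are $3,7,13$, and our lower bounds for $|P|$ are $5,27,111$ respectively.

Finally, if $u_2$ and $u_4$ could always be exchanged, $D$ would be the product of its two projections. Then $K$ would divide $p$, which is false.
\end{proof}

\subsection{The tiling set}

The functions $f$ and $f'$ are error terms. We use two copies of the digit system, placed so that at each point the errors of one copy vanish.

Let $\Omega_0$ be a set of $p^2$ points. By Lemma~\ref{lemma:half} there are bijections $\pi_1,\pi_2:\Omega_0\to D\times D$ with $\pi_1^{-1}(P)\cup\pi_2^{-1}(P)=\Omega_0$. For $j=1,2$ let
$$
u_{1,j},\dots,u_{4,j},\ f_j,\ f_j',\ x_j,\ y_j,\ z_j,\ w_j,\ z_j',\ w_j'
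$$
be the functions above composed with $\pi_j$. Let $\eps$ be the indicator function of $\pi_1^{-1}(P)$, which is not constant. Put $g=f_1+f_2$ and $g'=f_1'+f_2'$. Then
\begin{equation}\label{eq:local}
\eps^2=\eps,\qquad \eps g=f_2,\qquad \eps g'=f_2',\qquad (\eps-1)g=-f_1,\qquad (\eps-1)g'=-f_1'.
\end{equation}

Let $\Omega=\Omega_0\times\Z_p$, with last coordinate $s$, so that $k=3$. Modulo constants, define
$$
\begin{aligned}
\cH&=\spn\bigl(u_{1,j},\dots,u_{4,j},f_j,f_j'\ (j=1,2),\ \eps,\ g^2,\ (g')^2\bigr),\\
\F&=\cH+\spn(s,\ \eps s,\ gs,\ g's,\ s^2).
\end{aligned}
$$
Then $\dim\cH\le15$ and $n\le20$. For $p=3$ we have $n\le13$, since the functions on $\Omega_0$ modulo constants form a space of dimension $8$.

Let $\cR$ consist of the following eleven frames:
\begin{itemize}
\item $(x_1,y_1,\ell)$ for $\ell=s,\ s+\eps,\ s+2\eps,\ s+g,\ s+g+\eps,\ s+g',\ s+g'+\eps$;
\item $(z_j,w_j,s)$ and $(z_j',w_j',s)$ for $j=1,2$.
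\end{itemize}
They are rich, because $\F$ contains the relevant low digits and, by \eqref{eq:local}, each of the squares $\ell^2$. Let $\cP$ consist of the following $p-1$ frames:
\begin{itemize}
\item $(x_2,y_2,s)$;
\item $(x_1,y_1,(\eps+\beta)s)$ for $\beta\in\Z_p\setminus\{0,-1\}$.
\end{itemize}
The latter are frames because $\eps+\beta$ has no zeros.

For $p\ge7$, Lemma~\ref{lemma:switch} applies with $m=1$ and $r=2$, since $p(p-1)>33$ and $p+32\le p^2$. For $p=3$ it applies with $m=6$ and $r=4$, since $36>33$ and $78\le81$. In both cases \eqref{eq:stack} gives a tiling set $E\subseteq\Z_p^{n+r}$ with $n+r\le22$.

\subsection{Removing the error terms}

Assume that $E$ is spectral, and take $B$ from Lemma~\ref{lemma:layers}. Put
$$
\cM=\cH\oplus\spn(s,\eps s).
$$
The sum is direct, and $s,\eps s$ are independent, because $\eps$ is not constant. Since $\cM$ contains the frame $(x_1,y_1,s)$, the set $B$ meets every coset of $\cM$.

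\begin{lemma}\label{lemma:type}
For each coset $\cK$ of $\cM$ there is $\theta\in\{0,1\}$ such that all differences of elements of $B\cap\cK$ lie in $\cH+\Z_p(\eps-\theta)s$. We call $\theta$ the {\bf type} of $\cK$.
\end{lemma}

\begin{proof}
Let $b,b'\in B\cap\cK$, and write $b'-b=\nu\eps s+\beta s+h$ with $h\in\cH$. If $\nu=0$ then $\beta=0$, by Lemma~\ref{lemma:switch}(2) for the frame $(x_1,y_1,s)$.

Suppose $\nu\ne0$. Take the element $b''$ of $B$ in $b+\nu\eps s+\spn(x_1,y_1,s)$. The previous case, applied to $b'$ and $b''$, shows that
$$
b''-b\in\nu(\eps+\beta/\nu)s+\spn(x_1,y_1).
$$
By the choice of $\cP$, this difference is forbidden unless $\beta/\nu\in\{0,-1\}$.

So the image of $B\cap\cK$ in the plane $\cK/\cH$ determines no directions other than $\eps s$ and $(\eps-1)s$. Three non-collinear points would determine three directions. Hence the image lies on a line in one of these two directions.
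\end{proof}

\begin{lemma}\label{lemma:periods}
There are a coset $\cK$ of $\cM$ and an index $j\in\{1,2\}$ such that $B\cap\cK$ is invariant under translation by $f_j$ and by $f_j'$.
\end{lemma}

\begin{proof}
As $p\ge3$, two of the cosets $\mu s^2+\cM$, $\mu\in\Z_p$, have the same type $\theta$. Call them $\cK$ and $\cK+\lambda s^2$, where $\lambda\ne0$.

Let $b\in B\cap\cK$ and $\gamma\in\{0,\eps,g,g'\}$. Both $s+\gamma+\eps$ and $s+\gamma$ are coordinates of frames in $\cR$. Two applications of Corollary~\ref{corollary:step} give scalars $\tau_\gamma,\tau_\gamma'$ such that $B$ contains
$$
\begin{aligned}
b_\gamma^+&=b+\lambda(s+\gamma+\eps)^2+\tau_\gamma(s+\gamma+\eps),\\
b_\gamma&=b_\gamma^+-\lambda(s+\gamma)^2+\tau_\gamma'(s+\gamma).
\end{aligned}
$$
Since $\eps^2=\eps$,
$$
b_\gamma-b=(2\lambda\eps+\tau_\gamma+\tau_\gamma')(s+\gamma)+(\lambda+\tau_\gamma)\eps.
$$
This lies in $\cM$ by \eqref{eq:local}. So $b_\gamma\in B\cap\cK$, and Lemma~\ref{lemma:type} gives $\tau_\gamma+\tau_\gamma'=-2\lambda\theta$. Subtracting the case $\gamma=0$, we find
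\begin{equation}\label{eq:period}
b_\gamma=b_0+2\lambda(\eps-\theta)\gamma+(\tau_\gamma-\tau_0)\eps.
\end{equation}
By Corollary~\ref{corollary:step} the map $b\mapsto b_0$ is injective. Hence $b_0$ runs over all of $B\cap\cK$ as $b$ does.

First take $\gamma=\eps$. The points $b_\eps^+$ and $b_0^+$ lie in $\cK+\lambda s^2$, and their difference is $2\lambda\eps s+(\tau_\eps-\tau_0)s$ modulo $\cH$. That coset also has type $\theta$, so $\tau_\eps-\tau_0=-2\lambda\theta$. Now \eqref{eq:period} reads
$$
b_\eps=b_0+2\lambda(1-2\theta)\eps.
$$
The coefficient is nonzero and does not depend on $b$. So $B\cap\cK$ is invariant under every multiple of $\eps$.

Next take $\gamma=g$ and $\gamma=g'$. We may now discard the last term of \eqref{eq:period}. It follows that $B\cap\cK$ is invariant under every multiple of $(\eps-\theta)g$ and of $(\eps-\theta)g'$. By \eqref{eq:local}, the lemma holds with $j=2$ if $\theta=0$, and with $j=1$ if $\theta=1$.
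\end{proof}

\subsection{There is no spectrum}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(b)]
Take $\cK$ and $j$ from Lemma~\ref{lemma:periods}, and omit the index $j$ from the notation. Fix $b\in B\cap\cK$ and put
$$
S=\{t\in\Z_p^4:\ b+t_1u_1+t_2u_2+t_3u_3+t_4u_4\in B\}.
$$
Then $0\in S$. The nonzero elements of $\spn(x,y)$ are forbidden. By \eqref{eq:systems}, no two distinct points of $S$ can therefore differ by an element of the plane
$$
\Pi=\spn(e_1+Ke_2,\ e_3+Ke_4).
$$
In particular $|S|\le p^2$.

Let $t\in S$, and let $b'$ be the corresponding element of $B\cap\cK$. The low digit $u_1$ is a function of $z=u_1+K(u_3+f)$. By Corollary~\ref{corollary:step}, for each $\alpha\in\Z_p$ there is $\tau$ with $b'+\alpha u_1+\tau z\in B$. This point lies in $\cK$, so Lemma~\ref{lemma:periods} allows us to remove the multiple of $f$. Hence
$$
t+(\alpha+\tau)e_1+K\tau e_3\in S.
$$
Since $K\ne0$ in $\Z_p$, different values of $\alpha$ give different points. So $t+\spn(e_1,e_3)$ contains at least $p$ points of $S$.

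The same argument, applied to $w$, $z'$ and $w'$ with their low digits, gives the same conclusion for the planes $\spn(e_2,e_4)$, $\spn(e_1,e_4)$ and $\spn(e_2,e_3)$. By Lemma~\ref{lemma:product}, $S$ is $\spn(e_1,e_2)$ or $\spn(e_3,e_4)$. Each of these contains both $0$ and a nonzero element of $\Pi$, a contradiction.

Thus $E$ is not spectral. Appending zero coordinates if necessary, we obtain the required set in $\Z_p^{22}$.
\end{proof}

\section{The remaining dimensions}\label{sect:open}

Let $d(p)$ be the least $d$ for which $\Z_p^d$ contains a tiling set without a spectrum. By \cite[Theorem 1.1]{A17} and Theorem~\ref{theorem:main}, for odd $p$ we have
$$
4\le d(p)\le22,\qquad\text{and}\qquad 4\le d(p)\le7\ \text{ if }p\equiv2\bmod3.
$$
For comparison, $8\le d(2)\le13$ by \cite{K26} and \cite{FK26}. We have not determined $d(p)$ for any prime, and we do not expect the constant $22$ to be sharp. The first undecided case is that of tiling sets of size $p^2$ in $\Z_p^4$.

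Our methods also do not decide whether every spectral set in $\Z_p^3$ tiles. This is known for $p\le7$ by \cite{A17} and \cite{FMV19}, and Malikiosis \cite{Ma23} has excluded a range of sizes just below $p^2$.

\begin{thebibliography}{99}

\bibitem{A17} C. Aten, B. Ayachi, E. Bau, D. FitzPatrick, A. Iosevich, H. Liu, A. Lott, I. MacKinnon, S. Maimon, S. Nan, J. Pakianathan, G. Petridis, C. Rojas Mena, A. Sheikh, T. Tribone, J. Weill and C. Yu, {\it Tiling sets and spectral sets over finite fields}, J. Funct. Anal. 273 (2017), 2547--2577.

\bibitem{FMV19} T. Fallon, A. Mayeli and D. Villano, {\it The Fuglede conjecture holds in $\mathbb{F}_p^3$ for $p=5,7$}, arXiv:1902.02936.

\bibitem{FK26} Fan and Kadir, preprint (2026), as cited in \cite[Section 1]{K26}.

\bibitem{FMM06} B. Farkas, M. Matolcsi and P. M\'ora, {\it On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006), 483--494.

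\bibitem{FR06} B. Farkas and Sz. Gy. R\'ev\'esz, {\it Tiles with no spectra in dimension 4}, Math. Scand. 98 (2006), 44--52.

\bibitem{FS20} S. Ferguson and N. Sothanaphan, {\it Fuglede's conjecture fails in 4 dimensions over odd prime fields}, Discrete Math. 343 (2020), 111507.

\bibitem{Fu74} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{IMP17} A. Iosevich, A. Mayeli and J. Pakianathan, {\it The Fuglede conjecture holds in $\Z_p\times\Z_p$}, Anal. PDE 10 (2017), 757--764.

\bibitem{K26} A. Kadowaki, {\it Fuglede's conjecture holds in $\mathbb{F}_2^7$}, arXiv:2610.24022.

\bibitem{KM06} M. N. Kolountzakis and M. Matolcsi, {\it Tiles with no spectra}, Forum Math. 18 (2006), 519--528.

\bibitem{LW49} L. H. Loomis and H. Whitney, {\it An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

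\bibitem{Ma23} R. D. Malikiosis, {\it A linear programming approach to Fuglede's conjecture in $\Z_p^3$}, arXiv:2212.13592.

\bibitem{M19} S. Mattheus, {\it A counterexample to Fuglede's conjecture in $(\Z/p\Z)^4$ for all odd primes}, arXiv:1904.11537.

\bibitem{Sz85} S. Szab\'o, {\it A type of factorization of finite abelian groups}, Discrete Math. 54 (1985), 121--124.

\bibitem{T04} T. Tao, {\it Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{Z26} T. Zhang, {\it Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
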